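\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\M{\mathcal{M}}
\def\Q{\mathcal{Q}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\def\J{\mathcal{J}}
\def\I{\mathcal{I}}
\def\HH{\mathcal{H}}
\def\Mt{\widetilde{\mathcal{M}}}
\def\Bb{\overline{\mathcal{B}}}
\def\Bh{\widehat{\mathcal{B}}}
\def\Tr{\mathrm{Tr}}
\def\ad{\mathrm{ad}}
\def\hgt{\mathrm{ht}}
\def\ev{\mathrm{ev}}
\def\ot{\otimes}
\def\un{\underline}
\def\act{\triangleright}
\def\pf{\noindent{\bf Proof.}\ }
\def\epf{\hfill\rule{6.5pt}{6.5pt}\medskip}

\begin{document}

\title{Relations among Braided Adjoint Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
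Gurevich, Pyatov and Saponov mapped the adjoint braided differential algebra of a $GL(m)$-type R-matrix to the right-invariant one, and restricted it to braided orbits. We determine the kernel and the image of this map for every such R-matrix and every $q$ which is not a root of unity. The kernel is generated by $m$ explicit central elements. They form a complete set of relations for the braided adjoint vector fields on every braided orbit, including the singular and degenerate ones. The image is characterized by commutation with the single element $\Tr_RM$. This is a quantum version, for $gl(m)$, of a theorem of Levasseur and Stafford.
\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020: 17B37, 16S32, 81R50}

\section{Introduction}

A reflection equation (RE) algebra can be regarded as a quantization either of functions on matrices or of exponentiated vector fields. Gurevich, Pyatov and Saponov \cite{GPS} combined these two roles in two braided differential (BD) algebras. In the algebra $\B_r$ a matrix $L$ of right-invariant vector fields acts on the RE algebra $\M$ generated by a matrix $M$. In the algebra $\B_{\rm ad}$ a matrix $Q$ of adjoint vector fields acts on $\M$. They showed that $Q\mapsto LM^{-1}L^{-1}M$ defines a homomorphism from $\B_{\rm ad}$ to an extension of $\B_r$. This map is also known as a quantum moment map \cite{VV,J}.

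They then restricted $\B_{\rm ad}$ to the braided orbits on which $M$ is invertible, imposing $m$ trace relations on the vector fields. The reduction to orbits was taken up again in \cite{GS}. These constructions leave three questions open. What is the kernel of the homomorphism? What is its image? Are the $m$ trace relations the only ones on an orbit? The homomorphism is described in \cite{GPS} as an embedding, but we shall see that its kernel is never zero.

There is a classical model for the answers. Dixmier \cite{Di} proved that the vector fields on a semisimple Lie algebra which kill the invariants are generated by the adjoint ones. Levasseur and Stafford \cite{LS} proved that the commutant of the invariants in the algebra of differential operators is generated by the functions and the adjoint vector fields. On the quantum side, freeness over the invariants is known \cite{JL,AY}, and the quantum nilpotent cone was studied in \cite{Do}. We know of no earlier answer to the three questions.

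In the present paper we answer them under the hypotheses of \cite{GPS}, with $q\neq1$ (Theorem \ref{main}). The R-matrix need not be a deformation of the flip, and $q$ may be algebraic. Our relations are polynomial in $M$, and no condition is imposed on the orbit. In particular we cover the quantum nilpotent cone, where the restriction of \cite{GPS} is not defined.

Several tools come from earlier work. The reduction to the Drinfeld--Jimbo R-matrix is a theorem of Hai \cite{H}. The degeneration in Section 3 is a variant of that of Aizenbud and Yacobi \cite{AY}. Section 4 quantizes the classical determinant $\det(v,Mv,\dots,M^{m-1}v)$. The shortest-relation argument in Section 5 goes back to Martindale and Kharchenko \cite{Ma,Kh}. The shift of the spectrum of $M$ by $L$, used in Section 6, is analogous to that studied by Isaev and Pyatov \cite{IP}.

The paper is organized as follows. Section 2 fixes the notation and states the theorem. In Section 3 we show that the relations form a regular sequence. Section 4 describes the invariant ideals of a braided orbit, and Section 5 proves faithfulness on each orbit. In Section 6 we compute the kernel and the image. We end with the quantum hyperboloid and with two examples which show the role of the hypotheses.

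\section{$GL(m)$-type R-matrices and BD algebras}

The ground field is $\C$, the number $q\neq0$ is not a root of unity, and $\nu=q-q^{-1}$. We write $x\doteq y$ if $x$ is a nonzero scalar multiple of $y$.

Let $R\in{\rm End}(V^{\ot2})$ satisfy the braid relation and $R^2=I+\nu R$, and let $A_k$ be the associated antisymmetrizers. We assume that $R$ is of $GL(m)$-type: $A_m$ has rank one and $A_{m+1}=0$. The R-trace $\Tr_RY=\Tr(CY)$ is normalized by $\Tr_{R(2)}R_1=I$. For a matrix $Y$ put
$$
Y_{\un1}=Y_1,\qquad Y_{\un{j+1}}=R_j^{-1}Y_{\un j}R_j,\qquad Y_{\overline2}=R_1Y_1R_1^{-1},\qquad Y_{[n]}=Y_{\un n}\cdots Y_{\un1}.
$$
The matrix $Y_{\un j}$ commutes with $R_i$ for $i\neq j-1,j$. For $\Gamma=R_{n-1}\cdots R_1$ we have
\begin{equation}\label{shift}
\Gamma^{-1}Y_{\un j}\Gamma=Y_{\un{j+1}}\quad(j<n),\qquad \Gamma^{-1}R_j\Gamma=R_{j+1}\quad(j<n-1).
\end{equation}
Thus matrix identities may be shifted to higher indices.

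The RE algebra $\M$ is generated by the entries of $M$, subject to $R_1M_1R_1M_1=M_1R_1M_1R_1$. We use the following facts \cite{GPS,IOP}. The entries of $M_{[n]}$ span the component of degree $n$, and $M_{[n]}$ commutes with $R_1,\dots,R_{n-1}$. The elements
$$
a_k=a_k(M)=\Tr_{R(1\dots k)}(A_kM_{[k]}),\qquad 1\le k\le m,\qquad a_0=1,
$$
are central. They generate the same algebra $Z$ as the traces $\Tr_RM^k$. Moreover,
\begin{equation}\label{facts}
A_mM_{[m]}=q^{m^2}a_mA_m,\qquad \Tr_{R(k+1\dots m)}A_m\doteq A_k,\qquad \sum_{k=0}^m(-q)^ka_kM^{m-k}=0.
\end{equation}
The algebra $Z$ is polynomial and $\M$ is free over it. This is proved in \cite{AY} for the Drinfeld--Jimbo matrix, and it follows in general by the equivalence recalled in Section 3. For $c\in\C^m$ we call $\M_c=\M/\langle a_k-c_k\rangle$ a {\it braided orbit}. We also need the commuting matrices
$$
X_1=M_1,\qquad X_{j+1}=R_jX_jR_j.
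$$

The BD algebras $\B=\B_{\rm ad}$ and $\B_r$ of \cite{GPS} are generated by $M$ and by a second RE matrix, $Q$ or $L$. Their permutation relations can be written as
\begin{equation}\label{perm}
Q_1M_{\overline2}=M_{\un2}Q_1,\qquad\qquad L_1X_2=\eta\,M_{\un2}L_1,
\end{equation}
where $\eta\neq0$ is a parameter. As a vector space, each is the tensor product of its two RE subalgebras, in either order. We write $\Q$ for the subalgebra generated by $Q$. Both BD algebras act on $\M$, with $Q\act1=L\act1=I$, and $Z$ is central in $\B$.

The elements $a_m(M)$ and $a_m(L)$ commute with the generators of $\B_r$ up to scalars (see Section 6). Let $\D$ be obtained from $\B_r$ by inverting them. It is graded by the degree in $L$ and acts on $\M[a_m^{-1}]$. By \cite[Section 5]{GPS} there is a homomorphism, compatible with the actions,
$$
\varphi:\B\to\D,\qquad \varphi(M)=M,\qquad \varphi(Q)=\eta q^{-2m}\,LM^{-1}L^{-1}M.
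$$

\begin{definition}{\rm
For $0\le k\le m$ put
$$
D_k=\Tr_{R(1\dots m)}\bigl(A_m\,M_{\un m}\cdots M_{\un{k+1}}\,Q_{\un k}\cdots Q_{\un1}\bigr),\qquad \rho_k=D_k-D_k|_{Q=I}.
$$
Let $\J\subset\B$ be the ideal generated by $\rho_1,\dots,\rho_m$. Put $\Bb=\B/\J$ and $\Bb_c=\Bb/\langle a_k(M)-c_k\rangle$.}
\end{definition}

\begin{theorem}\label{main}
Let $R$ be any $GL(m)$-type R-matrix, with $q$ not a root of unity.
\begin{enumerate}
\item The elements $\rho_k$ are central in $\B$, and $\Bb$ is a free $Z$-module. For every $c\in\C^m$ the algebra $\Bb_c$ acts faithfully on $\M_c$.
\item The kernel of $\varphi$ and the annihilator of $\M$ in $\B$ are both equal to $\J$.
\item Put $\zeta=\eta^mq^{-2}$. The centralizer of $\Tr_RM$ in $\D$ is
$$
\bigoplus_{j\in\mathbb Z,\ \zeta^j=1}a_m(L)^j\,\varphi(\B)[a_m(M)^{-1}].
$$
An element of $\D$ lies in $\varphi(\B)$ if and only if it has degree zero in $L$, commutes with $\Tr_RM$, and maps $\M$ to itself.
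\end{enumerate}
\end{theorem}

If $\zeta$ is not a root of unity, the condition on the degree in part 3 is automatic.

Let us compare the $\rho_k$ with the relations of \cite{GPS}. Put $N=M^{-1}Q$. By (\ref{perm}), $N_{\un j}$ commutes with $M_{\un i}$ for $i<j$, so that $Q_{[k]}=M_{[k]}N_{[k]}$. The case $k=2$ shows that $N$ is an RE matrix. Now (\ref{shift}) and (\ref{facts}) give
\begin{equation}\label{DN}
D_k\doteq a_m(M)\,a_k(N),\qquad D_k\act1=D_k|_{Q=I}\doteq a_{m-k}(M).
\end{equation}
Hence for $c_m\neq0$ the algebra $\Bb_c$ is the restricted BD algebra of \cite{GPS}, in which each $\Tr_RN^k$ is set equal to its value on $1$.

\section{RE algebra inside the quantum group}

By \cite[Theorem 4.3]{H}, the comodule categories of the Hopf algebras attached to two $GL(m)$-type R-matrices with the same $q$ are related by a braided monoidal equivalence matching the two spaces $V$. The algebras $\M$ and $\B$, the action, and the elements $a_k,\rho_k$ are defined by morphisms composed of braidings and dualities. So the equivalence matches them too.

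It therefore preserves part 1 of Theorem \ref{main}. Indeed, freeness of the graded $Z$-module $\Bb$ means that $a_1,\dots,a_m$ is a regular sequence on it. The annihilator of $\M_c$ is the intersection of the kernels of the morphisms $\Bb_c\to\M_c\ot W^*$, where $W$ runs over the finite dimensional subcomodules of $\M_c$.

In Sections 3--5 we may thus take $V=\C^m$ and
$$
R=q\sum_iE_{ii}\ot E_{ii}+\sum_{i\neq j}E_{ij}\ot E_{ji}+\nu\sum_{i<j}E_{ii}\ot E_{jj}.
$$
Then $C$ is diagonal. We assume $m\ge2$, since for $m=1$ we have $\B=\C[M,Q]$ with $Q$ acting as the identity.

The Hopf algebra $U=U_q(gl(m))$ is generated by a lower triangular matrix $\ell^-$ and an upper triangular matrix $\ell^+$, with $\ell^-_{ii}=(\ell^+_{ii})^{-1}=K_i$, the matrix coproduct, and the relations
$$
R\,\ell^\pm_1\ell^\pm_2=\ell^\pm_1\ell^\pm_2R,\qquad R\,\ell^-_1\ell^+_2=\ell^+_1\ell^-_2R.
$$
We write $S$ for the antipode and $\ad(u)x=u_{(1)}xS(u_{(2)})$. Let $\T$ be the RTT bialgebra, with generators $T_{ij}$, product $\bullet$ and coproduct $x\mapsto x_{\langle1\rangle}\ot x_{\langle2\rangle}$. The matrices $\ell^\pm$ define bialgebra maps $\T\to U$. We recall four standard facts; see \cite{KS,JL,BS} for the first three.

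\begin{enumerate}
\item[(U1)] The elements $K_i^{\pm1}$, $e_i=K_i^{-1}S(\ell^+_{i,i+1})$ and $f_i=\ell^-_{i+1,i}K_i^{-1}$ generate $U$. For $x=e_i,f_i$ we have $\Delta(x)=x\ot1+g_i\ot x$, where $g_i=K_{i+1}K_i^{-1}$. If $U^{\ev}$ is generated by the $e_i,f_i,K_i^{\pm2}$, then $U=\bigoplus_{\lambda\in\{0,1\}^m}U^{\ev}K^\lambda$.

\item[(U2)] The matrix $M=\ell^-(\ell^+)^{-1}$ generates a copy of $\M$ in $U^{\ev}$. The map $\iota(x)=\ell^-(x_{\langle1\rangle})S\ell^+(x_{\langle2\rangle})$ is a linear bijection $\T\to\M$, and it sends $T_1\cdots T_n$ to $M_{[n]}$. We identify $\T$ with $\M$ in this way. The space $\T_\lambda$ of matrix coefficients of the simple comodule with partition $\lambda$ equals $\ad(U)K^{2\lambda}$.

\item[(U3)] We have $\ell^-_1M_2=M_{\un2}\ell^-_1$ and $\ell^+_1M_2=M_{\overline2}\ell^+_1$. Any product of the matrices $R_i^{\pm1}$ and $M_1$ is covariant, that is, its entries define a $U$-module map $(V^{\ot n})^*\ot V^{\ot n}\to\M$.

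\item[(U4)] A finite dimensional simple module $W$ occurs in $\M_c$ with multiplicity equal to the dimension of its zero weight space. Indeed, $\M$ is free over $Z$ and has the classical graded character, so Kostant's formula \cite{K} applies.
\end{enumerate}

The weight of $M_{ij}$ is $\epsilon_j-\epsilon_i$, and we give it the {\it height} $j-i$. A weight vector is {\it highest} if all $\ad(e_i)$ kill it, and {\it lowest} if all $\ad(f_i)$ do. The definition of $\iota$ gives
\begin{equation}\label{prod}
xy=x_{\langle1\rangle}\bullet\ad\bigl(S\ell^+(x_{\langle2\rangle})\bigr)y,\qquad
yx=x_{\langle2\rangle}\bullet\ad\bigl(S^{-1}\ell^-(x_{\langle1\rangle})\bigr)y.
\end{equation}
In particular $\T_\lambda\T_\mu=\T_\lambda\bullet\T_\mu$ and $xa_k=x\bullet a_k$. Also,
\begin{equation}\label{ext}
xy=x'\bullet y\ \ \mbox{for highest }y,\qquad yx=x''\bullet y\ \ \mbox{for lowest }y,
\end{equation}
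where $x'$ and $x''$ arise from $x$ by rescaling the columns, respectively the rows, of $T$ by powers of $q$.

Let $\mathbf p$ and $\mathbf r$ be the sets of the first and the last $k$ indices. Consider the quantum minors
$$
\sigma_k=[\mathbf p|\mathbf p],\qquad u_k=[\mathbf p|\mathbf r],\qquad v_k=[\mathbf r|\mathbf p],\qquad u_0=1.
$$
Among the $k\times k$ minors, $u_k$ is the only one of maximal height $k(m-k)$, and $v_k$ is the only one of minimal height. So $u_k$ is highest and $v_k$ is lowest.

By triangularity $\sigma_k=K_1^2\cdots K_k^2$, and $\sigma_m\doteq a_m$. Likewise $\sigma_ie_i$ and $f_i\sigma_i$ are multiples of minors. Put $\sigma=\sigma_1\cdots\sigma_{m-1}$. It follows that
$$
\Mt=\M[\sigma^{-1}]
$$
contains all $e_i,f_i$, is $\ad$-stable, and satisfies $\Mt[\sigma_m^{-1}]=U^{\ev}$. We do not invert $\sigma_m$ in $\Mt$, because it vanishes on the degenerate orbits.

By (U3) we can realize $\B$ in $U\ot U$, writing $x(M)=x\ot1$ and $y(Q)=\Delta(y)$. The action becomes $(x\ot u)\act y=xyS(u)$. Conjugation by $\Delta(U)$ makes $\B$ a locally finite $U$-module algebra.

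Here $N=(\ell^+\ot1)(1\ot M)(\ell^+\ot1)^{-1}$. Invariance of the R-trace gives $a_k(N)=1\ot a_k$, and so
\begin{equation}\label{DU}
D_k\doteq a_m\ot a_k.
\end{equation}
Thus the $\rho_k$ are central. They kill $1$, so they act as zero.

\begin{proposition}\label{shape}
For $1\le k\le m$, the element $D_k$ is a nonzero multiple of $u_{m-k}(M)v_k(Q)$ plus terms $x(M)y(Q)$ with $\deg y=k$ and $\hgt\,y>\hgt\,v_k$.
\end{proposition}

\pf By (\ref{DU}), $D_k\doteq\sum(a_mS(a_{k(1)})\ot1)\Delta(a_{k(2)})$. Now $a_k=\sum_{\mathbf i}C_{\mathbf i}[\mathbf i|\mathbf i]$ with $C_{\mathbf i}=\prod_{i\in\mathbf i}C_{ii}$, and
$$
\Delta[\mathbf i|\mathbf i]=\sum_{\mathbf j,\mathbf l}\ell^-([\mathbf i|\mathbf j])\,S\ell^+([\mathbf l|\mathbf i])\ot[\mathbf j|\mathbf l].
$$
So the $Q$-factors of $D_k$ are $k\times k$ minors. For $\mathbf j=\mathbf r$ triangularity forces $\mathbf i=\mathbf r$. Hence the coefficient of $v_k$ in $\Delta(a_k)$ is an invertible element times $S\ell^+([\mathbf p|\mathbf r])$. It is nonzero, because $u_k=K_1\cdots K_k\,S\ell^+([\mathbf p|\mathbf r])$.

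By (\ref{shift}), $A_mM_{\un m}\cdots M_{\un{k+1}}\doteq A_mA_{m-k}M_{[m-k]}\Gamma^k$. So the $M$-factors of $D_k$ are combinations of minors of size $m-k$. The coefficient of $v_k(Q)$ has height $k(m-k)$, hence is a multiple of $u_{m-k}$. \epf

Order the $T_{ij}$ with the diagonal ones last. The ordered monomials form a basis of $\T$. Give $T_{ij}$ the {\it cost} $(i-j)^2$, and call the part of least cost of a homogeneous element its {\it leading part}.

The only relations of $\T$ which are not $q$-commutations equate $[T_{ij},T_{kl}]$, for $i<k$ and $j<l$, with a multiple of $T_{il}T_{kj}$. The cost of the latter is larger by $2(k-i)(l-j)$. So, up to terms of larger cost, the generators $q$-commute and the diagonal ones commute. The leading part of a minor is its main diagonal. That of $a_k$ is the $k$-th elementary symmetric function of the $C_{ii}T_{ii}$.

\begin{proposition}\label{free}
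{\rm(a)} Let the leading part of $d\in\T$ be a single nonconstant monomial in off-diagonal generators. Then $x\mapsto d\bullet x$ is injective on $\M_c$.

{\rm(b)} For $1\le j<m$, the algebra $\B$ is a free module over the polynomial ring in the left multiplications by $a_1(M),\dots,a_m(M)$, $\rho_1,\dots,\rho_m$ and $v_j(M)$. In particular, $\Bb$ is free over $Z$, and left multiplication by $v_j(M)$ is injective on $\Bb_c$.
\end{proposition}

\pf Choose a set $H$ of diagonal monomials which is a basis of $\C[T_{11},\dots,T_{mm}]$ over the above symmetric functions.

(a) Take the ordered monomials with diagonal part in $H$ which are not divisible by the leading monomial of $d$. Multiply them on the left by powers of $d$, and on the right by monomials in the $a_k$. The leading parts of these products form a basis, hence so do the products. Thus $\T$ is free over the polynomial ring in these $m+1$ commuting operators. This gives (a), since $\M_c=\T/\sum_k\T\bullet(a_k-c_k)$.

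(b) The space $\B$ has a basis $x(M)y(Q)$, with $x,y$ ordered monomials of $\T$. All our operators are homogeneous in $M$. Within a fixed degree in $M$, order the basis lexicographically by
$$
(\deg y,\ -\hgt\,y,\ -{\rm cost}\,x-{\rm cost}\,y).
$$
Each basis element has finitely many predecessors.

Since $\rho_k$ is central, it sends $x(M)y(Q)$ to $x(M)\rho_ky(Q)$. By Proposition \ref{shape} and (\ref{ext}), the result is a nonzero multiple of $(x\bullet u_{m-k})(M)\,(y\bullet v_k)(Q)$ plus lower terms. Similarly, $v_j(M)$ replaces $x$ by a nonzero multiple of $x\bullet v_j$.

So, to leading order and up to nonzero scalars, these $m+1$ operators multiply basis elements by fixed monomials. The monomial for $\rho_k$ involves the $k$-th superdiagonal in the first factor (nothing if $k=m$) and the $(m-k)$-th subdiagonal in the second. The monomial for $v_j(M)$ involves a subdiagonal in the first factor. They are pairwise coprime and contain no diagonal generator of the first factor.

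Take the basis elements divisible by none of them, with the diagonal part of $x$ in $H$. Apply first the monomials in these $m+1$ operators, and then the monomials in the $a_k(M)$. As in (a), we obtain a basis. \epf

\begin{proposition}\label{tors}
Left multiplication by $\sigma(M)$ and right multiplication by $\sigma(Q)$ are injective on $\Bb_c$.
\end{proposition}

\pf The elements killed on the left by a power of $\sigma(M)$ form the kernel of the $U$-linear map $\Bb_c\to\Mt\ot_\M\Bb_c$. Let $W$ be a finite dimensional submodule of this kernel, and choose $n$ with $\sigma(M)^nW=0$.

Write $\sigma^n=K^{2\lambda}$. Since $W$ is a submodule, it is killed by all of $\ad(U)K^{2\lambda}=\T_\lambda$. By (\ref{ext}), this space contains $v_1^n\cdots v_{m-1}^n$. Hence $W=0$ by Proposition \ref{free}(b).

On the right, the same argument gives $W\,\T_\lambda(Q)=0$. If $\mu$ is the complement of $\lambda$ in a rectangle with $m$ rows, then $\T_\lambda\T_\mu$ contains a power of $\sigma_m$. But $\rho_m\doteq\sigma_m(Q)-1$, so again $W=0$. \epf

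The map $\M_c\to\Bb_c$ is injective, as one sees by acting on $1$. Therefore $\M_c$ embeds in $\Mt_c=\Mt/\langle a_k-c_k\rangle$.

\section{Invariant ideals of braided orbits}

Let $\epsilon^1,\dots,\epsilon^m$ be the basis of row vectors, and put $\langle1|=\epsilon^1\ot\dots\ot\epsilon^1$ with $m$ factors. Write $A_m=|a\rangle\langle a|$. The components of $|a\rangle$ and $\langle a|$ are nonzero exactly at the permutations of $(1,\dots,m)$. Define
$$
\delta=\langle1|\,M_{\un m}^{m-1}\cdots M_{\un2}^{1}M_{\un1}^{0}\,|a\rangle\in\M.
$$

Let $U_P$ be the Hopf subalgebra generated by all $K_i^{\pm1}$, all $e_i$, and $f_2,\dots,f_{m-1}$. It preserves the line $\C\epsilon^1$. By (U3), $\delta$ is a {\it semi-invariant}, that is, it spans a $U_P$-submodule. In particular $\delta$ is highest. Its degree and its height both equal $\binom m2$.

\begin{proposition}\label{delta}
Let $c\in\C^m$.
\begin{enumerate}
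\item[\rm(a)] Left multiplication by $\delta$ is injective on $\M_c$.
\item[\rm(b)] Every semi-invariant of $\M_c$ is a multiple of a power of $\delta$.
\item[\rm(c)] Every nonzero $\ad$-stable left ideal of $\M_c$ contains a power of $\delta$.
\end{enumerate}
\end{proposition}

\pf For any row $w$ we have $(w\ot\epsilon^1)R=\epsilon^1\ot w\,{\rm diag}(q,1,\dots,1)$. Also $\langle1|R_i=q\langle1|$. It follows that
\begin{equation}\label{rows}
\bigl(\langle1|M_{\un m}^{k_m}\cdots M_{\un1}^{k_1}\bigr)_{j_1\dots j_m}=q^{t}\,(M^{k_m})_{1j_m}\cdots(M^{k_1})_{1j_1},
\end{equation}
where $t$ does not depend on $j_1$. Hence
\begin{equation}\label{dsum}
\delta=\sum_{\pi\in S_m}\gamma_\pi\,(M^{m-1})_{1\pi(m)}\cdots(M^0)_{1\pi(1)},\qquad\gamma_\pi\neq0.
\end{equation}

(a) Let $\mathsf s=\sum_iE_{i,i+1}$. Then $T\mapsto\mathsf s$ defines a character $\chi$ of $(\T,\bullet)$. We first show that $\chi(\delta)\neq0$.

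On homogeneous weight vectors, $\chi$ vanishes unless the height equals the degree. The off-diagonal entries of $\ell^+$ raise the height. So for such vectors $x,y$ the first formula (\ref{prod}) gives
$$
\chi(xy)=0\ \mbox{ if }\hgt\,y>\deg y,\qquad\chi(xy)\doteq\chi(x)\chi(y)\ \mbox{ if }\hgt\,y=\deg y.
$$
If $\pi\neq{\rm id}$, some right-hand segment of the corresponding product in (\ref{dsum}) has height greater than its degree. Therefore $\chi(\delta)\doteq\prod_{k=1}^{m-1}\chi\bigl((M^k)_{1,k+1}\bigr)$.

By \cite[Section 3]{GPS}, $M^k=\Tr_{R(2\dots k)}(M_{[k]}R_{k-1}\cdots R_1)$. For strictly upper triangular $Y$ one has $\Tr_{R(2)}(Y_2R_1)=CY$. Thus $\chi(M^k)=\mathsf s(C\mathsf s)^{k-1}$, whose $(1,k+1)$ entry is nonzero. So $\chi(\delta)\neq0$.

A monomial whose degree and height both equal $\binom m2$ has cost at least $\binom m2$. Equality holds only if all its factors have the form $T_{i,i+1}$, and such a monomial is determined by its weight. Hence the leading part of $\delta$ is a single off-diagonal monomial.

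The space $\{y\in\M_c:\delta y=0\}$ is spanned by weight vectors and is stable under the $\ad(e_i)$. If it is nonzero, it contains a nonzero highest vector $y$, which lifts to a highest vector of $\M$. By (\ref{ext}), $\delta y=\delta'\bullet y$, and $\delta'$ has the same leading monomial as $\delta$. This contradicts Proposition \ref{free}(a).

(b) The weight of a semi-invariant is $n$ times that of $\delta$, for some $n\ge0$. The simple module it generates is a symmetric power of $V^*$ twisted by a character. Its zero weight space is one-dimensional, so by (U4) it occurs once in $\M_c$. By (a), $\delta^n\neq0$.

(c) We begin with a form of Cramer's rule. Let $r_k$ be the first row of $M^k$. We claim that
\begin{equation}\label{cramer}
\delta\,\epsilon^j\in\sum_{k\ge0}\M\,r_k\qquad(1\le j\le m).
\end{equation}

The algebra generated by $R_1$ and $M_1$ is a quotient of the positive part of the affine Hecke algebra. So it is spanned by the $hX_2^lX_1^k$ with $h\in\{I,R_1\}$. By induction on $l\ge1$,
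$$
X_2^l=R_1^2M_{\un2}^l+\nu R_1\sum_{j=1}^{l-1}X_2^{l-j}X_1^j.
$$
Hence this algebra is also spanned by the $hM_{\un2}^lM_{\un1}^k$.

Shifting this statement by (\ref{shift}), we see that the span of the rows in (\ref{rows}) is stable under right multiplication by every $R_i$. It therefore contains
$$
\langle1|M_{\un m}^{m-1}\cdots M_{\un1}^0A_m=\delta\langle a|.
$$
Fix $j_2,\dots,j_m$ to be the indices different from $j$. Then (\ref{rows}) gives (\ref{cramer}).

Now let $\I$ be the ideal. It contains a nonzero finite dimensional $U$-module. So for some $n$ there is a nonzero $U_P$-map $y:(V^*)^{\ot n}\ot\C_\omega\to\I$, where $\C_\omega$ is one-dimensional. Choose $n$ minimal, and suppose that $n>0$. For each $k$, the formula
$$
\epsilon^1\ot w\mapsto\sum_j(M^k)_{1j}\,y(\epsilon^j\ot w)
$$
defines a $U_P$-map $\C\epsilon^1\ot(V^*)^{\ot(n-1)}\ot\C_\omega\to\I$.

The $U_P$-modules $\C\epsilon^1\ot V^*$ and $V^*\ot\C\epsilon^1$ differ only by a rescaling of $e_1$, so a diagonal map identifies them. By minimality of $n$, all these maps vanish. Then (\ref{cramer}) gives $\delta y=0$, contrary to (a). Thus $n=0$, and $\I$ contains a semi-invariant. Now apply (b). \epf

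\section{The BD algebra over a braided orbit}

Conjugation by $\sigma_1,\dots,\sigma_{m-1}$ separates the weights of $\Mt_c$. So every two-sided ideal of $\Mt_c$ is spanned by weight vectors. Moreover,
\begin{equation}\label{inner}
\ad(x)y=xy-(g_iyg_i^{-1})x\qquad(x=e_i,f_i),
\end{equation}
and $e_i,f_i\in\Mt$. Hence every such ideal is $\ad$-stable. A nonzero one meets $\M_c$, so it contains a power of $\delta$. Left multiplication by $\delta$ remains injective on $\Mt_c$.

Write $\tau_\lambda$ for the automorphism of $\Mt_c$ given by conjugation with $K^\lambda$.

\begin{proposition}\label{centroid}
Let $\I$ be a nonzero ideal of $\Mt_c$. Let $\psi:\I\to\Mt_c$ be a linear map with $\psi(xyz)=x\psi(y)\tau_\lambda(z)$ for $y\in\I$ and $x,z\in\Mt_c$. If $\lambda=0$, then $\psi$ is multiplication by a scalar. If some $\lambda_i-\lambda_{i+1}$ is odd, then $\psi=0$.
\end{proposition}

\pf The map $\psi$ commutes with conjugation by the $\sigma_j$, so it preserves weights.

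Let $\lambda=0$. By (\ref{inner}), $\psi$ is $U$-linear. The set $\{y\in\I\cap\M_c:\psi(y)\in\M_c\}$ is a nonzero $\ad$-stable ideal of $\M_c$, so it contains some $\delta^n$. By Proposition \ref{delta}(b), $\psi(\delta^n)=\gamma\delta^n$ for a scalar $\gamma$. Then $\delta^n\psi(y)=\psi(\delta^ny)=\gamma\delta^ny$, and so $\psi(y)=\gamma y$.

Let $\lambda_i-\lambda_{i+1}$ be odd. Take $\delta^n\in\I$ and define $t$ by $g_i\delta^ng_i^{-1}=q^t\delta^n$. Since $\delta^n$ is highest, $e_i\delta^n=q^t\delta^ne_i$. Choose $l$ so that $y=\psi(\delta^n)\sigma^l$ lies in $\M_c$. Then $e_iy=q^{t+t'}ye_i$ with $t'$ odd, and
$$
\ad(e_i)(ye_i^r)=q^t(q^{t'}-q^{2r})\,ye_i^{r+1}.
$$
These coefficients are nonzero, while $\ad(e_i)$ is locally nilpotent on $\M_c$. So $ye_i^r=0$ for some $r$, and therefore $\psi(\delta^ne_i^r)=0$.

We have $e_i^r\neq0$ in $\Mt_c$. Otherwise (\ref{inner}) would give $\ad(e_i)^{2r}=0$ on $\M_c$, contrary to (U4). So $\ker\psi$ is a nonzero ideal, and it contains some $\delta^{n'}$. For all $z\in\I$ we get $\delta^{n'}\psi(z)=\psi(\delta^{n'})\tau_\lambda(z)=0$. Hence $\psi=0$. \epf

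Put $\Lambda=\{0,1\}^{m-1}\times\{0\}$, and fix a basis $\mathcal E$ of $\Mt_c$ consisting of weight vectors.

\begin{proposition}\label{indep}
Let $(\lambda^{(i)},b_i)$ be finitely many distinct elements of $\Lambda\times\mathcal E$, and let $x_i\in\Mt_c$. If $\sum_ix_i\,\tau_{\lambda^{(i)}}(y)\,b_i=0$ for all $y\in\M_c$, then all $x_i=0$.
\end{proposition}

\pf The identity extends to $y\in\Mt_c$. Indeed, substituting $y\sigma^n$ for $y$ gives $\sum_it_i^nx_i\tau_{\lambda^{(i)}}(y)b_i=0$ for all large $n$, with nonzero constants $t_i$. So this also holds for $n=0$.

Suppose that a nontrivial identity exists, and take one with the fewest terms. Consider all tuples $(x_i)$ which satisfy it. They are stable under left multiplication, and under $x_i\mapsto x_i\tau_{\lambda^{(i)}}(z)$ for $z\in\Mt_c$. Their first components form a nonzero ideal $\I$.

By minimality, $x_1$ determines the tuple, say $x_i=\psi_i(x_1)$. Proposition \ref{centroid} applies to $\psi_i$ with $\lambda=\lambda^{(i)}-\lambda^{(1)}$. So $\psi_i=0$ if $\lambda^{(i)}\neq\lambda^{(1)}$. Otherwise $\psi_i$ is a scalar $\gamma_i$, and $\gamma_1=1$.

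Taking $x_1=\delta^n$ and $y=1$, we get $\sum\gamma_ib_i=0$, the sum being over those $i$ with $\lambda^{(i)}=\lambda^{(1)}$. This contradicts the independence of the $b_i$. \epf

\noindent{\bf Proof of part 1 of Theorem \ref{main}.} Centrality and freeness were proved in Section 3. It remains to prove faithfulness.

Consider the subalgebra $\Bh=(\Mt\ot1)\Delta(U)$ of $U\ot U$, and its quotient $\Bh_c$ by the central elements $\rho_k$ and $a_k(M)-c_k$. This quotient acts on $\Mt_c$. For $x\in\Mt$ put
$$
\beta(x)=1\ot S^{-1}(x)=(x_{(2)}\ot1)\,\Delta(S^{-1}x_{(1)}).
$$
This element lies in $\Bh$, since $\Delta(\Mt)\subset U\ot\Mt$. It acts as right multiplication by $x$.

Applying (\ref{DU}) to $1$ and using (\ref{DN}), we find $S^{\pm1}(a_k)\doteq a_{m-k}a_m^{-1}$. Hence $\beta(a_k)\doteq D_{m-k}D_m^{-1}$. Modulo the $\rho_j$ this is a multiple of $a_k(M)$, and acting on $1$ shows that the factor is $1$. So the image of $\beta(x)$ in $\Bh_c$ depends only on the class of $x$ in $\Mt_c$.

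For $x=e_i,f_i$ and $j<m$ we have
$$
\Delta(x)=x\ot1-\beta(x)\Delta(g_i),\qquad\Delta(\sigma_j)=(\sigma_j\ot1)\beta(\sigma_j^{-1}).
$$
The central element $\mathsf K=\Delta(K_1\cdots K_m)$ acts as the identity, and $\mathsf K^2=1$ in $\Bh_c$. Therefore every element of $\Bh_c$ is congruent modulo $\mathsf K-1$ to a sum
$$
\sum_ix_i(M)\,\beta(b_i)\,\Delta(K^{\lambda^{(i)}}),\qquad x_i\in\Mt_c,\quad(\lambda^{(i)},b_i)\in\Lambda\times\mathcal E.
$$
This sum acts by $y\mapsto\sum_ix_i\tau_{\lambda^{(i)}}(y)b_i$. By Proposition \ref{indep}, an element of $\Bh_c$ which kills $\M_c$ is a multiple of $\mathsf K-1$.

By (U1),
$$
\Bh_c=\bigoplus_{\lambda\in\{0,1\}^m}\Bh_c^{\,\ev}\Delta(K^\lambda),\qquad\Bh_c^{\,\ev}=\Mt\ot_\M\Bb_c\ot_\Q U^{\ev}.
$$
Proposition \ref{tors} shows that $\Bb_c$ embeds in $\Bh_c^{\,\ev}$. If $b\in\Bb_c$ kills $\M_c$, then $b+b\mathsf K=0$. The two terms lie in different summands, so $b=0$. \epf

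\section{The adjoint BD algebra inside the right-invariant one}

From now on $R$ is again an arbitrary $GL(m)$-type R-matrix. Shifting (\ref{perm}) and using induction on $n$, we get
\begin{equation}\label{LX}
L_{[n]}X_{n+1}=\eta^nM_{\un{n+1}}L_{[n]},\qquad L_{[n]}X_n=\eta^{n-1}(LML^{-1})_{\un n}L_{[n]}.
\end{equation}

Put $\alpha=q^{m^2}a_m(L)$, so that $A_mL_{[m]}=\alpha A_m$. Since $A_{m+1}=0$, we have $A_mR_m\cdots R_1R_1\cdots R_m=q^2A_m$. Equivalently, $A_mX_{m+1}=q^2A_mM_{\un{m+1}}$. Multiplying the first formula (\ref{LX}) for $n=m$ by $A_m$ now gives
$$
\alpha M=\zeta M\alpha.
$$
The same computation, with $L$ and $M$ exchanged and products reversed, shows that $a_m(M)$ commutes with $L$ up to a scalar.

\medskip

\noindent{\bf Proof of part 2 of Theorem \ref{main}.} An element of $\Bb$ which kills $\M$ vanishes in every $\Bb_c$, by part 1. Since $\Bb$ is free over $Z$, it is zero. So $\J$ is the annihilator of $\M$, and $\ker\varphi\subset\J$.

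For the converse put $G=M_{[m]}^{-1}L_{[m]}$. We have $\varphi(N)^{-1}\doteq M^{-1}(LML^{-1})M$, and $N_{\un m}$ commutes with $M_{[m-1]}$. So (\ref{LX}) gives $\varphi(N)_{\un m}\doteq GX_m^{-1}G^{-1}$.

Also $A_mG=GA_m=gA_m$, where $g\doteq a_m(M)^{-1}\alpha$ normalizes $\M[a_m^{-1}]$. Hence the entries of
$$
A_m\,\varphi(N)^k_{\un m}\,A_m\doteq g\,A_mX_m^{-k}A_m\,g^{-1}
$$
lie in $\M[a_m^{-1}]$. Taking the R-trace in all $m$ spaces gives $\varphi(\Tr_RN^k)\in\M[a_m^{-1}]$. By (\ref{DN}), $\varphi(\rho_k)\in\M[a_m^{-1}]$ too. This element kills $1$, so it is zero. \epf

In particular $\varphi(a_m(Q))$ is a nonzero constant. By (\ref{facts}), the entries of $LML^{-1}\doteq M\varphi(Q)^{-1}$ lie in $\varphi(\B)$. Put $p=\Tr_RM$.

\begin{proposition}\label{generic}
Let $\Omega\in\D$ be nonzero, of degree $e$ in $L$, and commute with $p$. Then $e=mj$ with $\zeta^j=1$, and $\Omega z\in\alpha^j\varphi(\B)$ for some nonzero $z\in Z$.
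\end{proposition}

\pf For a matrix $Y$ on $V^{\ot n}$ with entries in $\M[a_m^{-1}]$, put $\Phi(Y)=\alpha^{-s}\Tr(L_{[n]}Y)$, where $n=ms+e$. For all large $s$ we can write $\Omega=\Phi(Y)$. Choose $s$ so that $\kappa=\eta^{-e}q^{-2s}\neq1$.

The identity $R_nX_nR_n=R_n^{-1}X_nR_n+\nu X_nR_n$ gives, by induction, $\Tr_{R(n+1)}X_{n+1}=p+\nu\sum_{i\le n}X_i$. Taking the R-trace of the first formula (\ref{LX}), we obtain for every $Y'$
\begin{equation}\label{theta}
[p,\Phi(Y')]=\Phi(\theta Y'),\qquad\theta=\kappa\Bigl(p+\nu\sum_{i=1}^nX_i\Bigr)-p.
\end{equation}

Let $\HH$ be the $Z$-algebra of matrices generated by $R_1,\dots,R_{n-1}$ and $M_1$. Let $F$ be the fraction field of $Z$. By (\ref{facts}), over $\overline F$ we have $\prod_i(M-\mu_iI)=0$, where the $\mu_i$ are algebraically independent and $p=q^{-1}\sum\mu_i$. Thus $\overline F\ot_Z\HH$ is a quotient of the Ariki--Koike algebra with parameters $q,\mu_1,\dots,\mu_m$.

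We recall the structure of that algebra \cite{AK,A}. It is semisimple. Its simple modules are labeled by the $m$-tuples of partitions $(\lambda^1,\dots,\lambda^m)$ of total size $n$. On such a module $\sum X_i$ acts by $\sum_i\mu_i\sum_{x\in\lambda^i}q^{2\,{\rm cont}(x)}$, where ${\rm cont}(x)$ is the content of the box $x$. The restriction to the Hecke algebra of the $R_i$ is induced from the product of the Specht modules of the $\lambda^i$. In particular it contains the Specht module whose rows are the rows of all the $\lambda^i$ taken together.

Since $A_{m+1}=0$, a simple module of $\overline F\ot_Z\HH$ has at most $m$ rows in total. Suppose that $\theta$ vanishes on it. Then
$$
\kappa\Bigl(1+(q^2-1)\sum_{x\in\lambda^i}q^{2\,{\rm cont}(x)}\Bigr)=1\qquad(1\le i\le m).
$$
As $\kappa\neq1$, no $\lambda^i$ is empty. So each $\lambda^i$ is a single row, whose length $t$ satisfies $\kappa q^{2t}=1$ and is therefore independent of $i$. This forces
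\begin{equation}\label{cond}
n=mt,\qquad\zeta^{t-s}=1.
\end{equation}
The module then contains the Specht module of the rectangle $(t^m)$, on which $A_m^{\ot t}$ is nonzero.

Put $E=A_m^{\ot t}$ if (\ref{cond}) holds for some $t$, and $E=0$ otherwise. We have shown that $\theta$ is invertible in the finite dimensional algebra $F\ot_Z(\HH/\HH E\HH)$. Hence there is a polynomial $\Pi$ over $Z$ with $z=\Pi(0)\neq0$ and $\Pi(\theta)\in\HH E\HH$. By (\ref{theta}), $\Phi(\theta^iY)=0$ for $i\ge1$. So
$$
\Omega z=\Phi(\Pi(\theta)Y).
$$
The algebra $\D$ has no $Z$-torsion. Therefore $E\neq0$, and (\ref{cond}) holds.

The algebra $\HH$ is spanned over $Z$ by the words $h$ in the $R_i^{\pm1}$ and $X_n$. By (\ref{LX}), $L_{[n]}h=h'L_{[n]}$, where $h'$ has entries in $\varphi(\B)$. By (\ref{shift}) and (\ref{facts}), $L_{[n]}E=\alpha^tE$. Since $\alpha$ normalizes $\varphi(\B)$, we conclude that $\Omega z\in\alpha^{t-s}\varphi(\B)[a_m^{-1}]$. It remains to multiply $z$ by a power of $a_m$. \epf

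\noindent{\bf Proof of part 3 of Theorem \ref{main}.} The algebra $\varphi(\B)$ commutes with $Z$, has degree zero in $L$, and preserves $\M$. If $\zeta^j=1$, then $\alpha^j$ is central in $\D$. This gives one inclusion in each statement.

Conversely, let $\Omega$ commute with $p$. We may assume that it is homogeneous in $L$. By Proposition \ref{generic}, after dividing by a central power of $\alpha$ we have $\Omega z=\varphi(b)$ with $b\in\Bb$ and $0\neq z\in Z$. Since $\D$ has no $Z$-torsion, $\Omega$ commutes with all of $Z$.

Let $z_1$ be an irreducible factor of $z$ which is not a multiple of $a_m$. Since $\M$ is free over $Z$,
$$
b\act\M\subset\M\cap z_1\M[a_m^{-1}]=z_1\M.
$$
By part 1, $b$ vanishes in $\Bb_c$ whenever $z_1(c)=0$. By the Nullstellensatz, the coordinates of $b$ in a $Z$-basis of $\Bb$ are divisible by $z_1$. So we can cancel $z_1$.

Repeating this step, we reduce $z$ to a power of $a_m$. This determines the centralizer. If $\Omega$ preserves $\M$, the same step applies to $z_1=a_m$, and we get $\Omega\in\varphi(\B)$. \epf

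As an example take $m=2$. Then
$$
(q+q^{-1})\rho_1=q\,\Tr_RM\;\Tr_R(Q-I)-\Tr_R\bigl(M(Q-I)\bigr),\qquad\rho_2=a_2(Q)-q^{-4}.
$$
On a quantum hyperboloid $\Tr_RM=0$, $a_2(M)=c_2$, all relations among the braided adjoint vector fields thus follow from $\Tr_R(MQ)=0$ and $a_2(Q)=q^{-4}$, together with the defining relations of $\B$. This includes the cone $c_2=0$.

\begin{remark}{\rm
The hypothesis on $q$ cannot be dropped. Take the Drinfeld--Jimbo matrix with $m\ge2$, and let $q^2$ have finite order $l>m$. The element $Q_{11}=\Delta(K_1^2)$ acts on weight vectors by powers of $q^2$, so $Q_{11}^l-1$ kills $\M$. It does not lie in $\J$. To see this, let $M$ act by zero and $Q$ act through a Verma module with $K_1\cdots K_m=1$ and with a generic eigenvalue of $K_1$. This representation of $\B$ kills all $\rho_k$, but not $Q_{11}^l-1$.

Nor do the trace relations suffice for arbitrary Hecke R-matrices. In the Drinfeld--Jimbo matrix for $m=2$, replace the coefficient of $E_{22}\ot E_{22}$ by $-q^{-1}$. This gives the $GL(1|1)$-type matrix, for which $\Tr_RI=0$. In its RTT algebra $T_{12}^2=T_{21}^2=0$, so $\M$ has only three weights. Hence
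$$
(Q_{11}-q^2)(Q_{11}-1)(Q_{11}-q^{-2})
$$
kills $\M$. For generic $t$ this element is nonzero under the character $M\mapsto I$, $Q\mapsto tI$. Yet this character extends to $M^{-1}$ and sends both $\Tr_RN^k$ and $\Tr_RN^k\act1$ to zero for all $k$. We do not determine the annihilator for R-matrices of $GL(m|n)$-type.}
\end{remark}

\end{document}
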